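# Large deviations for stochastic PDE with Lévy noise from one application of Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Święch and Zabczyk on Laplace limits and large deviations for semilinear evolution equations with small Lévy noise. We compare the solution with a controlled trajectory and apply Itô's formula to an exponential of their distance and the control cost. Up to a term of the right sign, the drift is the gap in the Fenchel–Young inequality. This gap is always nonnegative, which gives the lower bound. A feedback control makes it vanish, which gives the upper bound. The proof needs weaker hypotheses than the original and yields an explicit error $C/\sqrt n$, uniformly in the initial condition.

## 1. Introduction

### Setting

Let $H$ be a real separable Hilbert space with norm $|\cdot|$. Let $A$ be a linear, densely defined, maximal monotone operator, so that $-A$ generates a contraction semigroup $S(t)$. Assume that $F:H\to H$ and $G:H\to \mathcal L(H)$ satisfy
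$$
|F(y)-F(y')|\le M|y-y'|,\qquad \|G(y)-G(y')\|\le M|y-y'|,\qquad \|G(y)\|\le M. \tag{1}
$$
Let $L$ be an $H$-valued Lévy martingale without Gaussian part, whose Lévy measure $\nu$ satisfies
$$
m(r):=\int_H|z|^2e^{r|z|}\,\nu(dz)<\infty\qquad\text{for all } r\ge0. \tag{2}
$$
Fix $T>0$ and $x\in H$. Put $L_n(t)=L(nt)/n$, and let $X_n$ be the mild solution of
$$
dX_n=(-AX_n+F(X_n))\,dt+G(X_n(t-))\,dL_n,\qquad X_n(0)=x .
$$

Define
$$
\Lambda(q)=\int_H\big(e^{\langle q,z\rangle}-1-\langle q,z\rangle\big)\,\nu(dz),\qquad 
\ell(w)=\sup_{q\in H}\{\langle q,w\rangle-\Lambda(q)\}.
$$
These are the functions $H_0$ and $L_0$ of [SZ]. For measurable $u:[0,T]\to H$, put $J_t(u)=\int_0^t\ell(u_s)\,ds$ and $J(u)=J_T(u)$. We call $u$ a *control* if $J(u)<\infty$. Controls are integrable, by (4) below, so
$$
Y'=-AY+F(Y)+G(Y)u,\qquad Y(0)=x
$$
has a unique mild solution $Y^u$. For bounded continuous $g:H\to\mathbb R$, set
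$$
v_n(g)=\frac1n\log\mathbb E\,e^{ng(X_n(T))},\qquad v(g)=\sup_u\{g(Y^u(T))-J(u)\}.
$$
Finally, let $I_0(y)=\inf\{J(u):Y^u(T)=y\}$, with $\inf\emptyset=\infty$.

### Results

**Theorem 1.** *Assume (1) and (2).*

*(i) If $g$ is bounded and weakly sequentially continuous, then $v_n(g)\to v(g)$.*

*(ii) Let $V$ be a Hilbert space in which $H$ is compactly embedded. Then $X_n(T)$ satisfies the large deviation principle in $V$, with speed $n$ and good rate function*
$$
I(y)=\liminf_{y'\to y}I_0(y'):=\sup_{\delta>0}\ \inf_{\|y'-y\|_V<\delta}I_0(y').
$$

This is the main result of Święch and Zabczyk [SZ, Corollary 5.3, Theorems 5.4 and 6.1]. They assume the Lipschitz bounds in (1) with $|B^{1/2}(y-y')|$ in place of $|y-y'|$, for a bounded positive operator $B$ adapted to $A$. Their hypotheses imply (1) after enlarging $M$.

We deduce Theorem 1 from the following estimate.

**Theorem 2.** *Assume (1) and (2), and let $a,\lambda>0$. Put*
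$$
b_a=a+T+Tm(1),\qquad k=\lambda e^{Mb_a},\qquad c=\tfrac12kM^2m(kM),\qquad C=k+cT .
$$
*If $g:H\to\mathbb R$ is $\lambda$-Lipschitz and $\sup g-\inf g\le a$, then*
$$
|v_n(g)-v(g)|\le C/\sqrt n\qquad\text{for all } n\ge1 .
$$

The constant $C$ does not depend on $x$ or $A$, and it is nondecreasing in $T$. The convergence is therefore uniform in the initial time and the initial state. This is the conclusion that [SZ, Theorem 5.1] gives for these functions, now with a rate.

### Previous proofs

The proof in [SZ] has five stages:

1. exponential moment bounds, obtained through Yosida approximation;
2. identification of $v_n$ as a viscosity solution of an integro-PDE in $H$;
3. identification of $v$ as a viscosity solution of a Hamilton–Jacobi–Bellman equation;
4. comparison of the two, by doubling of variables and perturbed optimization;
5. Bryc's theorem and identification of the rate function.

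Earlier, de Acosta [dA] had treated vector-valued Lévy processes, and Röckner and Zhang [RZ] had treated equations with additive noise.

The simplest later approach to such equations that I know is the weak convergence method. It rests on the variational representation for Poisson functionals of Budhiraja, Dupuis and Maroulas [BDM], and was applied to SPDE in [BCD, YZZ]. The closest result is that of Dadashi [Da]. It gives a sample path principle for mild solutions with monotone drift and a noise coefficient of linear growth, under a square-exponential moment condition on the jumps. Besides the representation theorem, this method needs compactness of a space of controls, continuity of the deterministic solution map on that space, and convergence of randomly controlled equations. Another route, due to Ganguly [Ga], transfers a large deviation principle from the driving noise by exponential tightness and approximation.

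### What is new

The new part is the proof, whose core is Lemma 3, together with the estimate in Theorem 2. It uses no viscosity solutions, variational representation, change of measure, time discretization or prior large deviation theorem. The statements about viscosity solutions that serve as tools in [SZ] are neither used nor reproved.

The proof of Theorems 1 and 2 occupies Sections 2–4. Beyond elementary facts, it uses only well-posedness of Lipschitz equations, Itô's formula and the Sz.-Nagy dilation theorem, all three of which are also used in [SZ]. Section 5 is an optional complement on sample paths.

Several ingredients have precedents.

- Steering an auxiliary trajectory towards a given one is the "control with a guide" of Krasovskii and Subbotin [KS]. Averboukh [Av] applied it to Markov jump games, estimating the expected distance to the guide.
- Penalizing the distance parallels the doubling of variables behind the square-root rate for vanishing viscosity [CL].
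- An exponential of a smoothed norm with a decreasing weight appears in the moment bounds of [SZ].
- The use of dilations follows [HS, FTT].

## 2. Preliminaries

### The cost

By (2), $\Lambda$ is convex and $0\le\Lambda(q)\le\frac12|q|^2m(|q|)$. Its gradient $\nabla\Lambda(q)=\int z(e^{\langle q,z\rangle}-1)\,\nu(dz)$ is $m(r)$-Lipschitz on $\{|q|\le r\}$. Thus $\ell\ge0$ and $\ell(0)=0$. The definition of $\ell$ and the convexity of $\Lambda$ give the Fenchel–Young inequality
$$
\Lambda(q)+\ell(w)-\langle q,w\rangle\ge0,\qquad\text{with equality if } w=\nabla\Lambda(q). \tag{3}
$$
Taking $q=w/|w|$ gives $|w|\le\ell(w)+m(1)$. Hence
$$
J(u)\le a\quad\Longrightarrow\quad\int_0^T(1+|u_t|)\,dt\le b_a. \tag{4}
$$
For such $u$ we have $|Y^u(t)|\le|x|+T|F(0)|+Mb_a+M\int_0^t|Y^u(s)|\,ds$. By Gronwall's lemma, the set
$$
\Gamma_a=\{Y^u(T):J(u)\le a\}
$$
is bounded in $H$.

The control $u=0$ shows that $v(g)\ge\inf g$. Consequently,
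$$
\sup g-\inf g\le a\quad\Longrightarrow\quad v(g)=\sup_{J(u)\le a}\{g(Y^u(T))-J(u)\}. \tag{5}
$$

### Removing the operator $A$

The Sz.-Nagy dilation theorem [SF, Theorem I.8.1] provides a separable Hilbert space $\widehat H\supset H$ and a strongly continuous unitary group $U(t)$ on it such that $S(t)=\Pi U(t)|_H$ for $t\ge0$. Here $\Pi$ is the orthogonal projection onto $H$. (For real $H$, dilate the complexification and regard the result as a real space.)

The contractions $R_t=\Pi U(t):\widehat H\to H$ satisfy $R_t^*=U(-t)|_H$, so $R_tR_s^*=S(t-s)$ for $s\le t$. Put
$$
f(t,w)=R_t^*F(R_tw),\qquad \gamma(t,w)=R_t^*G(R_tw).
$$
These coefficients satisfy (1) in the variable $w$, with the same $M$. Hence the equations
$$
d\xi_t=f(t,\xi_t)\,dt+\gamma(t,\xi_{t-})\,dL_n(t),\qquad 
\eta_t'=f(t,\eta_t)+\gamma(t,\eta_t)u_t,\qquad \xi_0=\eta_0=x
$$
have unique solutions in $\widehat H$, with $\xi$ càdlàg. Applying $R_t$ to their integral forms gives the mild equations for $X_n$ and $Y^u$. By uniqueness of mild solutions [PZ, Chapter 9],
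$$
X_n(t)=R_t\xi_t,\qquad Y^u(t)=R_t\eta_t,\qquad\text{so}\qquad |X_n(t)-Y^u(t)|\le|\xi_t-\eta_t|. \tag{6}
$$

### Itô's formula

Write $L_n(t)=\frac1n\int_0^t\int_H z\,\widetilde N(ds,dz)$. Here $N$ is a Poisson random measure with intensity $n\,ds\,\nu(dz)$, and $\widetilde N$ is its compensated version.

Let $dW=\beta\,dt+\int\theta(z)\,\widetilde N(dt,dz)$ be a semimartingale in a separable Hilbert space. Let $\Psi$ be a $C^2$ function whose first two derivatives are bounded and uniformly continuous on bounded sets. Then [Me, Theorem 27.2]
$$
d\Psi(W)=\langle\nabla\Psi(W_-),dW\rangle+\int\big[\Psi(W_-+\theta(z))-\Psi(W_-)-\langle\nabla\Psi(W_-),\theta(z)\rangle\big]\,N(dt,dz). \tag{7}
$$

## 3. The main lemma

Fix $n$, and let $k$ and $c$ be as in Theorem 2. On $\widehat H$ we use the smoothed norm
$$
\varphi(w)=(n^{-1}+|w|^2)^{1/2}.
$$
It satisfies $\varphi(w)\ge|w|$ and $\varphi(0)=n^{-1/2}$. Moreover $|\nabla\varphi|\le1$, and $D^2\varphi=(\mathrm{Id}-\nabla\varphi\otimes\nabla\varphi)/\varphi$ has norm at most $\sqrt n$.

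Let $u$ be a progressively measurable process whose paths are controls, and define $\eta$ from $u$ path by path. For $\sigma=\pm1$, put
$$
Z_t=\xi_t-\eta_t,\qquad K_t=k\exp\Big(-M\int_0^t(1+|u_s|)\,ds\Big),
$$
$$
\mathcal E^\sigma_t=\exp\Big(n\Big[J_t(u)+\sigma K_t\varphi(Z_t)-\frac{\sigma ct}{\sqrt n}\Big]\Big).
$$
Note that $\mathcal E_0^\sigma=e^{\sigma k\sqrt n}$.

**Lemma 3.**

*(a) For every deterministic control $u$, the process $\mathcal E^-$ is a submartingale.*

*(b) There is a process $u$ as above for which $\mathcal E^+$ is a supermartingale.*

**Proof.** We drop the time variable and evaluate $\xi$, $Z$ and $\mathcal E^\sigma$ at $t-$ in all integrands. Set
$$
p=\sigma K\nabla\varphi(Z),\qquad q=\gamma(\xi)^*p,\qquad 
h(z)=\sigma nK\big[\varphi\big(Z+\tfrac1n\gamma(\xi)z\big)-\varphi(Z)\big].
$$
A point of $N$ with mark $z$ multiplies $\mathcal E^\sigma$ by $e^{h(z)}$.

*The jumps.* Both $|h(z)|$ and $|\langle q,z\rangle|$ are at most $kM|z|$. By Taylor's formula,
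$$
|h(z)-\langle q,z\rangle|\le nk\cdot\frac{\sqrt n}{2}\cdot\frac{M^2|z|^2}{n^2}=\frac{kM^2|z|^2}{2\sqrt n}.
$$
The mean value theorem then gives $\int|e^{h(z)}-e^{\langle q,z\rangle}|\,\nu(dz)\le c/\sqrt n$. Therefore
$$
\int\big(e^{h(z)}-1-\langle q,z\rangle\big)\,\nu(dz)=\Lambda(q)+\rho,\qquad|\rho|\le c/\sqrt n, \tag{8}
$$
and the $L^1(\nu)$ norm of this integrand is bounded by a deterministic constant.

*The drift.* Apply (7) to $W_t=(Z_t,\,K_t,\,J_t(u)-\sigma ct/\sqrt n)$ and $\Psi(w,\kappa,j)=e^{n(j+\sigma\kappa\varphi(w))}$. The integrand of the last term of (7) is $\mathcal E^\sigma$ times the integrand in (8). Since $\mathcal E^\sigma_{t-}$ is locally bounded, this term can be compensated. We obtain
$$
d\mathcal E^\sigma=n\,\mathcal E^\sigma D\,dt+d(\text{local martingale}),
$$
where
$$
D=\ell(u)+\sigma K'\varphi(Z)-\frac{\sigma c}{\sqrt n}+\langle p,\,f(\xi)-f(\eta)-\gamma(\eta)u\rangle+\Lambda(q)+\rho .
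$$
Add and subtract $\langle p,\gamma(\xi)u\rangle=\langle q,u\rangle$. This gives
$$
D=\big[\Lambda(q)+\ell(u)-\langle q,u\rangle\big]+\sigma\Delta, \tag{9}
$$
with
$$
\Delta=K'\varphi(Z)+K\big\langle\nabla\varphi(Z),\,f(\xi)-f(\eta)+(\gamma(\xi)-\gamma(\eta))u\big\rangle+\Big(\sigma\rho-\frac{c}{\sqrt n}\Big).
$$
The first term of $\Delta$ equals $-KM(1+|u|)\varphi(Z)$. The second is at most $KM(1+|u|)|Z|$, by (1). The third is nonpositive, by (8). Hence $\Delta\le0$.

*Proof of (a).* For $\sigma=-1$, (3) and (9) give $D\ge0$. So $\mathcal E^-$ is a local submartingale. It is bounded by the constant $e^{nJ(u)+cT\sqrt n}$, so it is a submartingale.

*Proof of (b).* For $\sigma=1$ we choose $u=\nabla\Lambda(q)$. That is, for each path of $\xi$ we solve the ordinary differential equation
$$
\eta'=f(t,\eta)+\gamma(t,\eta)u,\qquad K'=-M(1+|u|)K,\qquad(\eta_0,K_0)=(x,k),
$$
in which
$$
u=\nabla\Lambda\big(K\,\gamma(t,\xi_{t-})^*\,\nabla\varphi(\xi_{t-}-\eta)\big).
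$$
To see that this is possible, replace $K$ by $(K\vee0)\wedge k$ on the right-hand sides. Then $u$ is a bounded Lipschitz function of $(\eta,K)$, and the system is globally Lipschitz, uniformly in $(t,\omega)$. Picard iteration gives a continuous adapted solution. Its component $K$ stays in $(0,k]$, so the truncation has no effect.

The resulting $u$ is progressively measurable, and $\ell(u)=\langle q,u\rangle-\Lambda(q)$ is bounded. So the paths of $u$ are controls. By (3) the bracket in (9) vanishes, and $D=\Delta\le0$. Thus $\mathcal E^+$ is a nonnegative local supermartingale, hence a supermartingale. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2

If $J(u)\le a$, then $K_t\ge ke^{-Mb_a}=\lambda$ by (4). Together with (6), this gives
$$
J(u)\le a\quad\Longrightarrow\quad\lambda|X_n(t)-Y^u(t)|\le K_t\varphi(Z_t)\quad\text{for all } t\le T. \tag{10}
$$

*Lower bound.* Let $u$ be deterministic with $J(u)\le a$. By (10),
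$$
g(X_n(T))\ge\big[g(Y^u(T))-J(u)\big]+\big[J(u)-K_T\varphi(Z_T)\big].
$$
The first bracket is deterministic. Lemma 3(a) gives $\mathbb E\,\mathcal E_T^-\ge e^{-k\sqrt n}$, that is,
$$
\mathbb E\,e^{n[J(u)-K_T\varphi(Z_T)]}\ge e^{-C\sqrt n}.
$$
Hence $v_n(g)\ge g(Y^u(T))-J(u)-C/\sqrt n$. By (5), $v_n(g)\ge v(g)-C/\sqrt n$.

*Upper bound.* Take $u$ from Lemma 3(b). Path by path,
$$
g(X_n(T))\le v(g)+\big[J(u)+K_T\varphi(Z_T)\big].
$$
Indeed, if $J(u)\le a$, this follows from (10) and $g(Y^u(T))\le v(g)+J(u)$. If $J(u)>a$, it follows from $\sup g\le\inf g+a\le v(g)+a$.

Lemma 3(b) gives $\mathbb E\,\mathcal E_T^+\le e^{k\sqrt n}$, that is,
$$
\mathbb E\,e^{n[J(u)+K_T\varphi(Z_T)]}\le e^{C\sqrt n}.
$$
Hence $v_n(g)\le v(g)+C/\sqrt n$. ∎

### Proof of Theorem 1(i)

The function $g$ is uniformly continuous on bounded sets. This is because two bounded sequences whose difference tends to $0$ have a common weak limit along a subsequence.

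Fix $a>\sup g-\inf g$ and define
$$
g_\lambda^-(y)=\inf_{w\in H}\{g(w)+\lambda|y-w|\},\qquad g_\lambda^+(y)=\sup_{w\in H}\{g(w)-\lambda|y-w|\}.
$$
These functions are $\lambda$-Lipschitz, and $\inf g\le g_\lambda^-\le g\le g_\lambda^+\le\sup g$. By Theorem 2 and the monotonicity of $v_n$,
$$
v(g^-_\lambda)\le\liminf_n v_n(g)\le\limsup_n v_n(g)\le v(g_\lambda^+).
$$
Only points with $|y-w|\le a/\lambda$ matter in the definition of $g_\lambda^\pm(y)$. So $g_\lambda^\pm\to g$ uniformly on the bounded set $\Gamma_a$ as $\lambda\to\infty$. By (5), $v(g_\lambda^\pm)\to v(g)$. ∎

### Proof of Theorem 1(ii)

Since $\Gamma_a$ is bounded in $H$, its closure $\overline{\Gamma}_a$ in $V$ is compact. By its definition, $I$ is lower semicontinuous and
$$
\overline\Gamma_a\subset\{I\le a\}\subset\overline\Gamma_{a+1}.
$$
So $I$ has compact level sets.

*Open sets.* Let $O\subset V$ be open. Then $\inf_OI=\inf_OI_0$. Let $u$ be a control with $Y^u(T)\in O$, and choose $\delta>0$ so that $O$ contains the $H$-ball of radius $\delta$ about $Y^u(T)$. Take $a>J(u)$ and
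$$
g(y)=-a\min\{1,\,|y-Y^u(T)|/\delta\}.
$$
Then $v(g)\ge-J(u)$, and Theorem 2 gives
$$
\mathbb P(X_n(T)\in O)+e^{-na}\ge\mathbb E\,e^{ng(X_n(T))}\ge e^{-nJ(u)-C\sqrt n}.
$$
Since $a>J(u)$, we get $\liminf\frac1n\log\mathbb P(X_n(T)\in O)\ge-J(u)$. Optimizing over $u$ gives the lower bound $-\inf_OI$.

*Closed sets.* Let $\Sigma\subset V$ be closed. If $\inf_\Sigma I=0$ there is nothing to prove, so let $0<a<\inf_\Sigma I$. The compact set $\overline\Gamma_a$ is disjoint from $\Sigma$, so the two sets are at positive distance in $V$. The embedding is continuous, so there is $\delta>0$ with $\operatorname{dist}_H(y,\Gamma_a)\ge\delta$ for all $y\in\Sigma\cap H$. Take
$$
g(y)=a\min\{1,\,\operatorname{dist}_H(y,\Gamma_a)/\delta\}.
$$
Then $g=a$ on $\Sigma\cap H$. Also $g=0$ on $\Gamma_a$, so $v(g)\le0$ by (5). Theorem 2 gives
$$
\mathbb P(X_n(T)\in\Sigma)\le e^{-na}\,\mathbb E\,e^{ng(X_n(T))}\le e^{-na+C\sqrt n}.
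$$
Letting $n\to\infty$ and then $a\uparrow\inf_\Sigma I$, we get $\limsup\frac1n\log\mathbb P(X_n(T)\in\Sigma)\le-\inf_\Sigma I$. ∎

This completes the proof of the Święch–Zabczyk theorem.

## 5. Complement: sample paths and the norm topology

The sample path case was left aside in [SZ], and the $\liminf$ in the rate function was removed there only under extra hypotheses [SZ, Proposition 6.3]. Lemma 3 settles both points under (1) and (2). See [Da] for a sample path result under different assumptions.

**Theorem 4.** *Assume (1) and (2). Then $X_n$ satisfies the large deviation principle in the Skorokhod space $D([0,T];H)$, with good rate function $\mathcal I(y)=\inf\{J(u):Y^u=y\}$. Moreover, $X_n(T)$ satisfies it in the norm topology of $H$ with good rate function $I_0$, and $I=I_0$ in Theorem 1.*

**Proof.** Write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$, and let $\mathcal P_a=\{Y^u:J(u)\le a\}$.

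*Step 1: tube estimates.* Fix $a,\delta>0$ and take $\lambda=a/\delta$.

Let $u$ be as in Lemma 3(b). If $\operatorname{dist}_\infty(X_n,\mathcal P_a)\ge\delta$, then either $J(u)>a$, or $J(u)\le a$ and $\|X_n-Y^u\|_\infty\ge\delta$. In both cases $\sup_t[J_t(u)+K_t\varphi(Z_t)]\ge a$, using (10) in the second. The maximal inequality for the nonnegative supermartingale $\mathcal E^+$ gives
$$
\mathbb P(\operatorname{dist}_\infty(X_n,\mathcal P_a)\ge\delta)\le e^{-na+C\sqrt n}. \tag{11}
$$

Now let $u$ be deterministic with $J(u)<a$, and put $\tau=\inf\{t:|X_n(t)-Y^u(t)|>\delta\}\wedge T$. On the event $\{\|X_n-Y^u\|_\infty>\delta\}$ we have $K_\tau\varphi(Z_\tau)\ge a$, by right continuity and (10). Optional stopping gives $\mathbb E\,\mathcal E^-_\tau\ge e^{-k\sqrt n}$, and so
$$
\mathbb P(\|X_n-Y^u\|_\infty\le\delta)+e^{-na}\ge e^{-nJ(u)-C\sqrt n}. \tag{12}
$$

*Step 2: $\mathcal P_a$ is compact in $C([0,T];H)$.* Let $Q$ be an orthogonal projection in $H$ and let $r>0$. Taking $q=rQw/|Qw|$ in (3) gives
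$$
|Qw|\le\frac{\ell(w)}r+\frac r2\int|Qz|^2e^{r|z|}\,\nu(dz). \tag{13}
$$
Suppose $J(u_j)\le a$ for all $j$. By (13) with $Q=\mathrm{Id}$ and $r$ large, $(u_j)$ is bounded and uniformly integrable in $L^1(0,T;H)$. Such a sequence has a weakly convergent subsequence [DU, Theorem IV.2.1]. Pass to it and call the limit $u$. The functional $J$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. So $J(u)\le a$.

Let $\eta^j$ and $\eta$ correspond to $u_j$ and $u$, and put
$$
e_j(t)=\int_0^t\gamma(s,\eta_s)\,(u_j(s)-u(s))\,ds .
$$
Let $P_i$ be finite-rank orthogonal projections increasing to $\mathrm{Id}$. Apply (13) with $Q=\mathrm{Id}-P_i$, and let $i\to\infty$ and then $r\to\infty$. This shows that
$$
\lim_{i\to\infty}\ \sup_j\|(\mathrm{Id}-P_i)(u_j-u)\|_{L^1}=0 .
$$
For fixed $i$, the map $s\mapsto\gamma(s,\eta_s)P_i$ is norm continuous, hence a uniform limit of step functions. Also, the integral of $P_i(u_j-u)$ over any interval tends to $0$ in norm as $j\to\infty$. These three facts give $e_j(t)\to0$ for each $t$.

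The $e_j$ are equicontinuous by uniform integrability, so $\|e_j\|_\infty\to0$. By Gronwall's lemma and (4),
$$
\|Y^{u_j}-Y^u\|_\infty\le\|\eta^j-\eta\|_\infty\le e^{Mb_a}\|e_j\|_\infty\to0 .
$$

*Step 3: conclusion.* The level sets $\{\mathcal I\le a\}=\bigcap_{a'>a}\mathcal P_{a'}$ are compact. The Skorokhod distance is at most the uniform distance, so (12) gives the lower bound for open sets. A closed set $\Sigma$ with $\inf_\Sigma\mathcal I>a$ is at positive distance from the compact set $\mathcal P_a$, so (11) gives the upper bound.

Evaluation at $T$ is continuous on $D([0,T];H)$. The contraction principle therefore gives the large deviation principle for $X_n(T)$ in $H$, with good rate function $I_0$. The level sets of $I_0$ are then closed in $V$, so $I=I_0$. ∎
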